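# Regular weighted $L_p$-algebras from an integrable majorant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsova proved that every σ-compact locally compact abelian group carries, for each $p>1$, a regular translation-invariant convolution algebra $L_p^w(G)$ with a polynomially growing weight. We give a short proof that uses neither structure theory nor the Beurling–Domar theorem. We first choose countably many integrable functions that witness regularity and polynomial growth, and then obtain the weight from a common majorant. A separate section gives a direct proof of her criterion for regularity.

## 1. Introduction

Let $G$ be a locally compact abelian group with Haar measure $|\cdot|$. We write the dual group $\widehat G$ multiplicatively and put $\hat f(\gamma)=\int f\bar\gamma$. Let $1\le p<\infty$ and $1/p+1/q=1$.

A *weight* is a positive measurable function $w$ on $G$. It defines the space $L_p^w(G)$ with norm $\|f\|=\|fw\|_p$. Two weights are *equivalent* if their ratio is essentially bounded above and away from zero. A weight is *submultiplicative* if $w(x+y)\le w(x)w(y)$. In that case the translations $\tau_xf=f(\cdot-x)$ satisfy $\|\tau_xf\|\le w(x)\|f\|$.

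A semisimple commutative Banach algebra is *regular* if, for every closed subset $E$ of its spectrum and every point outside $E$, some Gelfand transform vanishes on $E$ but not at that point.

The main theorem is Kuznetsova's existence theorem [13, Theorems 2.1 and 2.2].

**Theorem A.** *Let $G$ be σ-compact. There are an integer $d$ and an even, continuous, integrable function $u>0$ such that*
$$u*u\le u,\qquad u(x)u(y)\le u(x+y)\quad(x,y\in G),\tag{1}$$
*and $1/u(nx)=O(n^d)$ as $n\to\infty$ for every $x\in G$. For every $1<p<\infty$, the weight $w=u^{-1/q}$ makes $L_p^w(G)$ a regular, translation-invariant Banach algebra under convolution. This algebra is contained in $L_1(G)$ and has spectrum $\widehat G$.*

The other principal result of [13] is the following criterion [13, Theorem 1.3]. Its condition is pointwise, so, as in the original proof, it refers to a continuous representative of the weight. Such a representative always exists (§3.1).

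**Theorem B.** *A translation-invariant convolution algebra $L_p^w(G)\subset L_1(G)$ is regular if and only if*
$$\sum_{n\ge1}\frac{\log^+w(nx)}{n^2}<\infty\qquad\text{for every }x\in G.\tag{D}$$

### Previous work

For $p=1$, Theorem B is due to Beurling [1] on $\mathbb R$ and to Domar [6] in general. Kuznetsova [12, Theorem 1.1] showed that algebras $L_p^w(G)$ with $p>1$ exist exactly when $G$ is σ-compact. That theorem asserts nothing about invariance, growth or regularity.

The proof of Theorem A in [13] constructs weights in turn on unions of finite groups, on $\mathbb Q$, and on countable direct sums. It then uses divisible hulls, the classification of divisible groups, and the structure theorem for locally compact abelian groups. Regularity is deduced from Domar's theorem. Later papers [9, 14, 16] obtain weights from word lengths or chains of subgroups, under additional hypotheses on the group. I know of no other proof of Theorem A in its full generality.

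### What is new

The statements are Kuznetsova's, and the contribution is the proofs.

* **Section 2 is the whole proof of Theorem A.** A single majorant lemma replaces the three special constructions, the structure theory and the appeal to Domar's theorem.
* The proof gives one exponent $d$ for all $x$, as the definition of polynomial growth in [13] requires. The direct-sum construction in the arXiv version [13, Lemma 2.3] gives $1/u(nx)\asymp n^{2m}$ when $x\in\bigoplus\mathbb Q$ has $m$ nonzero coordinates. That exponent depends on $x$, although this suffices for regularity.
* Section 3 proves Theorem B. Necessity follows from the binomial series, without classifying monothetic subgroups or passing to quotients. Sufficiency is proved without quoting Domar's theorem, which is recovered as the case $p=1$.

Several ingredients are borrowed. Producing a solution of $u*u\le u$ from convolution powers of an integrable function is the idea of [12, Theorem 1.1]. The equation $h=f+h*h$, which we use for this purpose, is studied in [3]. Viewing a convolution algebra as a union of weighted $L_p$-spaces goes back to Beurling [2]. Other credits appear where they are used.

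### Background

We use the following basic facts from Fourier analysis [15]:

* the Plancherel, inversion and uniqueness theorems;
* the density of $\{\hat g:g\in C_c(G)\}$ in $C_0(\widehat G)$;
* the first countability of $\widehat G$ when $G$ is σ-compact.

If $L_p^w(G)\subset L_1(G)$ is closed under convolution, then the inclusion and the multiplication are bounded, by the closed graph and uniform boundedness theorems. The algebra is semisimple by the uniqueness theorem.

Write $K_n=K+\dots+K$, with $n$ summands. If $K$ is a compact neighbourhood of $0$, then $K+K\subset F+K$ for some finite set $F$. By induction,
$$K_{n+1}\subset\Big\{\sum_{s\in F}i_s\,s:\ 0\le i_s\le n\Big\}+K,
\qquad\text{so}\qquad |K_{n+1}|\le(n+1)^{\#F}|K|.\tag{2}$$

Throughout, $V$ is a fixed compact symmetric neighbourhood of $0$ in $G$.

## 2. Proof of Theorem A

**Lemma 1 (majorant).** *Let $G$ be σ-compact and let $f_1,f_2,\dots\ge0$ be integrable. There is an even, continuous, integrable $u>0$ that satisfies (1) and, for suitable constants $C_j$,*
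$$f_j*1_V\le C_ju\quad\text{everywhere on }G.$$

*Proof.* By σ-compactness we may add a strictly positive integrable function to the list. Choose $\varepsilon_j>0$ so that
$$f(x)=\sum_j\varepsilon_j\big(f_j(x)+f_j(-x)\big)$$
has integral at most $1/4$. Put $h_0=0$ and $h_{n+1}=f+h_n*h_n$. By induction the $h_n$ are even, increase with $n$, and have integral at most $1/2$. By monotone convergence their limit $h$ is integrable and
$$h=f+h*h.$$

The function $v=h*1_V$ is even, continuous, integrable and strictly positive. Since $f\le h$ and $h*h\le h$, we have $\varepsilon_jf_j*1_V\le v$ and $h*v\le v$. By compactness, $1_{V+V}\le Cv$ for some $C$. Hence
$$H:=h*h*1_{V+V}\le C\,h*h*v\le Cv.$$
This bound gives both parts of (1), because
$$v*v=h*h*1_V*1_V\le |V|\,H$$
and
$$v(x)v(y)=\iint h(s)h(t)\,1_V(x-s)\,1_V(y-t)\,ds\,dt\le H(x+y).$$
Take $u=v/(C\max\{1,|V|\})$. ∎

The next lemma is standard Gelfand theory. We include its proof for completeness.

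**Lemma 2.** *Let $w$ be continuous and submultiplicative, and let $A=L_p^w(G)\subset L_1(G)$ be an algebra. Suppose that*

*(a) $\liminf_n w(nx)^{1/n}\le1$ for every $x\in G$;*

*(b) for every neighbourhood $U$ of $1$ in $\widehat G$, some nonzero $k\in A$ has $\hat k=0$ off $U$.*

*Then $A$ is regular and has spectrum $\widehat G$.*

*Proof.* Let $\Lambda$ be a character of $A$. Since $C_c(G)$ is dense in $A$, some $g\in C_c(G)$ has $\Lambda g=1$. The function $\chi(x)=\Lambda(\tau_xg)$ is continuous and $\chi(0)=1$. It is multiplicative because $\tau_xg*\tau_yg=\tau_{x+y}g*g$. Thus $|\chi(x)|^n=|\chi(nx)|\le Cw(nx)$, and (a), applied to $\pm x$, gives $|\chi|=1$. For $f\in C_c(G)$,
$$\Lambda f=\Lambda(f*g)=\Lambda\int f(x)\,\tau_xg\,dx=\hat f(\bar\chi).$$
By density $\Lambda f=\hat f(\bar\chi)$ for all $f\in A$. So the natural map from $\widehat G$ to the spectrum is a continuous bijection.

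Let $E\subset\widehat G$ be closed and let $\gamma_0\notin E$. Choose $U$ with $\gamma_0U^{-1}U\cap E=\varnothing$. Take $k$ as in (b), and $\gamma_1\in U$ with $\hat k(\gamma_1)\ne0$. The function $\gamma_0\bar\gamma_1k$ lies in $A$, and its transform vanishes on $E$ but not at $\gamma_0$. Hence the two topologies agree and $A$ is regular. ∎

*Proof of Theorem A.* We choose two countable families of nonnegative integrable functions.

For the first family, write $G=\bigcup_j(x_j+V)$. By (2) there is an integer $d$ with $\sum_{n\ge1} n^{-d}|V_{n+1}|<\infty$. Put
$$b_j=\sum_{n\ge1}n^{-d}\,1_{nx_j+V_{n+1}}.$$

For the second, let $(W_j)$ be a countable base of compact symmetric neighbourhoods of $1$ in $\widehat G$, and put
$$k_j(x)=\Big|\int_{W_j}\gamma(x)\,d\gamma\Big|^2.$$
By Plancherel's theorem, $k_j$ is integrable and nonzero, and $\hat k_j=1_{W_j}*1_{W_j}$ vanishes off $W_jW_j$.

Apply Lemma 1 to all the $b_j$ and $k_j$ together to obtain $u$. Fix $1<p<\infty$, and put $w=u^{-1/q}$ and $A=L_p^w(G)$.

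*Algebra.* Hölder's inequality gives $\|f\|_1\le\|u\|_1^{1/q}\|f\|$, so $A\subset L_1(G)$. As in Wermer [17], it also gives
$$|f*g|\le\big(|fw|^p*|gw|^p\big)^{1/p}(u*u)^{1/q}\le\big(|fw|^p*|gw|^p\big)^{1/p}\,w^{-1}.$$
Multiplying by $w$ and taking $L_p$-norms yields $\|f*g\|\le\|f\|\,\|g\|$. By (1) the weight is submultiplicative, so $A$ is translation invariant.

*Growth.* Let $x\in x_j+V$. Then $nx+V\subset nx_j+V_{n+1}$, so
$$|V|\,n^{-d}\le(b_j*1_V)(nx)\le C_j\,u(nx)\qquad(n\ge1).$$
This is the required growth bound. It implies condition (a) of Lemma 2.

*Regularity.* Since $(uw)^p=u$ is integrable, $u$ itself belongs to $A$. Each $k_j*1_V$ is dominated by a multiple of $u$, so it also belongs to $A$. It is nonzero, and its transform vanishes off $W_jW_j$. This is condition (b), and Lemma 2 completes the proof. ∎

For a countable discrete group one may take $V=\{0\}$ and $d=2$, whatever the rank of the group.

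## 3. Proof of Theorem B

Let $A=L_p^w(G)\subset L_1(G)$ be a translation-invariant algebra. In this section we quote two further results.

* **Continuous representatives** (Edwards [7, 1.13 and 1.16] and Feichtinger [8, 2.7]; see [12, §2]). The weight of a translation-invariant algebra $L_p^w(G)$ is equivalent to a continuous weight. For that weight, $w(x+t)/w(x)$ is bounded on $G\times K$ for every compact $K$.
* **The logarithmic integral** [11, Chapter III]. If an entire function $\Psi\not\equiv0$ is bounded in the upper half-plane, then $\log|\Psi(t)|/(1+t^2)$ is integrable on $\mathbb R$.

### 3.1. Normalising the weight

Take $w$ continuous. Then $\|1_{x+V}\|$ and $\|1_{x+V+V}\|$ are comparable to $w(x)$, uniformly in $x$. Boundedness of the inclusion gives $|V|=\|1_{x+V}\|_1\le Cw(x)$. As in [12, Theorem 3.3], taking norms in
$$|V|\,1_{x+y+V}\le1_{x+V}*1_{y+V+V}$$
gives $w(x+y)\le Cw(x)w(y)$.

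After multiplying $w$ by a large constant, we may therefore assume that $w\ge1$ and that $w$ is submultiplicative. Condition (D) is the same for all equivalent continuous weights.

### 3.2. Necessity

Suppose that $A$ is regular, and fix $x\in G$. Put
$$M=1+w(-x),\qquad r=\frac1{4M},\qquad U=\{\gamma:|\gamma(x)-1|<r\}.$$

Choose $g\in C_c(G)$ with $\int g=1$. The set $\{\Lambda:|\Lambda(\tau_xg-g)|<r|\Lambda g|\}$ is open in the spectrum. It contains evaluation at $1$ and no evaluation at a point of $\widehat G\setminus U$. Regularity therefore gives $f\in A$ with $\hat f(1)\neq0$ and $\hat f=0$ off $U$.

The function $\varphi=f*g*g$ is continuous and nonzero. Its transform $\hat f\hat g^2$ is integrable and vanishes off $U$. By submultiplicativity and Hölder's inequality,
$$|\varphi|\,w\le\|fw\|_p\,\|(g*g)w\|_q<\infty.$$
After translating $f$, we may assume that $\varphi(0)\ne0$. Using the principal branch of the power, define the entire function
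$$\Phi(z)=\int_U\hat\varphi(\gamma)\,\gamma(x)^z\,d\gamma .$$
We have $\Phi(0)=\varphi(0)\neq0$. Since $|\arg\gamma(x)|<1$ on $U$, the function $e^{iz}\Phi(z)$ is bounded in the upper half-plane. Thus $\log|\Phi(t)|/(1+t^2)$ is integrable.

Let $\Delta\varphi(y)=\varphi(y+x)-\varphi(y)$. By Fourier inversion,
$$\Delta^j\varphi(y)=\int_U\hat\varphi(\gamma)\,\gamma(y)\,(\gamma(x)-1)^j\,d\gamma .$$
This formula and the inequality $w(y)\le w(-x)w(y+x)$ give, respectively,
$$|\Delta^j\varphi|\le Cr^j\qquad\text{and}\qquad|\Delta^j\varphi|\le CM^j/w,$$
with $C$ independent of $j\ge0$. The geometric mean of these bounds is
$$|\Delta^j\varphi|\le C\,2^{-j}w^{-1/2}.$$

For $0\le s\le1$ we have $|\binom sj|\le1$, and the series $\gamma(x)^s=\sum_j\binom sj(\gamma(x)-1)^j$ converges uniformly on $U$. Hence, for integers $n\geq 1$,
$$|\Phi(n+s)|=\Big|\sum_{j\ge0}\binom sj\Delta^j\varphi(nx)\Big|\le2C\,w(nx)^{-1/2}.$$
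So $\log w(nx)\le2\log(2C)-2\log|\Phi(t)|$ for $n\le t\le n+1$. Integrating against $dt/(1+t^2)$ and summing over $n\ge1$ gives (D). ∎

### 3.3. Sufficiency

Assume (D). Condition (a) of Lemma 2 holds, since otherwise the series in (D) would diverge by comparison with the harmonic series. To prove (b) we use a functional calculus in the manner of Dixmier [5], with Chebyshev polynomials controlling supports as in Carne [4].

Let $U$ be a neighbourhood of $1$ in $\widehat G$. Choose $g\in C_c(G)$ with $\|\hat g\|_\infty=1$ and $|\hat g|\le1/2$ off $U$. Put $\varphi=g*\tilde g$, where $\tilde g(x)=\overline{g(-x)}$, and write
$$\hat\varphi=|\hat g|^2=\cos\theta,\qquad\theta:\widehat G\to[0,\pi/2].$$
Then $\theta$ vanishes somewhere, and $\theta>1$ off $U$.

Let $K$ be a compact neighbourhood of $0$ containing $\operatorname{supp}\varphi$. Take $F$ as in (2), and put
$$B_n=(n+1)^2\prod_{s\in F}\ \sum_{i=0}^nw(is).$$
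This sequence increases to infinity.

**Step 1: $\sum_{n\ge1}n^{-2}\log B_n<\infty$.** Fix $s\in F$ and put $\ell(i)=\log w(is)\ge0$. Averaging $\ell(i)\le\ell(i+j)+\ell(-j)$ over $1\le j\le n$ gives
$$\max_{0\le i\le n}\ell(i)\le\frac1n\sum_{0<|j|\le2n}\ell(j).$$
By (D) for $\pm s$, it follows that
$$\sum_{n\ge1}n^{-2}\max_{0\le i\le n}\ell(i)\le C\sum_{j\ne0}j^{-2}\ell(j)<\infty.$$
Since $\log\sum_{i=0}^nw(is)\le\log(n+1)+\max_{0\le i\le n}\ell(i)$, the claim follows.

**Step 2: a cutoff function.** We use the classical infinite product (cf. Ingham [10]). For $j\ge1$, let $t_j$ be the least $n\ge1$ with $\log B_n\ge j$. Then
$$\sum_j\frac1{t_j}\le\sum_j\sum_{n\ge t_j}\frac1{n^2}\le\sum_{n\ge1}\frac{\log B_n}{n^2}<\infty.$$
Put $a_j=e/t_j$ and choose $J$ with $\sum_{j>J}a_j\le1/2$. Convolve the uniform distributions on $[-a_j,a_j]$ for $j>J$, each taken twice. The result is a probability measure $\nu$ on $[-1,1]$ with Fourier coefficients $c_0=1$ and
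$$c_{\pm n}=\prod_{j>J}\Big(\frac{\sin a_jn}{a_jn}\Big)^2\qquad(n\ge1).$$
If $J<j\le\log B_n$, then $a_jn\ge e$, so the $j$th factor is at most $1/e$. Hence $0\le c_n\le e^{J+1}/B_n$. In particular,
$$\psi(t)=1+2\sum_{n\ge1}c_n\cos nt$$
is continuous, and $\psi/2\pi$ is the density of $\nu$ on $[-\pi,\pi]$. Thus $\psi(0)\ge1$ and $\psi=0$ on $[1,\pi]$.

**Step 3: the function $k$.** Let $T_n$ be the Chebyshev polynomial, so that $T_n(\cos t)=\cos nt$. Define $\varphi_n$ by substituting $\varphi$ into $XT_n(X)$, with convolution as the product. Then $\varphi_n$ is continuous, is supported in $K_{n+1}$, and has transform $\hat\varphi\cos n\theta$. Fourier inversion gives $\|\varphi_n\|_\infty\le\|\hat\varphi\|_1=\|g\|_2^2$. By (2) and submultiplicativity,
$$\|\varphi_n\|\le\|g\|_2^2\,\|1_{K_{n+1}}\|\le\|g\|_2^2\,\|1_K\|\,\frac{B_n}{(n+1)^2}.$$
So the series $k=\varphi_0+2\sum_{n\ge1}c_n\varphi_n$ converges in $A$, and hence in $L_1(G)$. Its transform is $\hat\varphi\cdot(\psi\circ\theta)$, which vanishes off $U$ and is nonzero where $\theta=0$. This proves (b), and $A$ is regular by Lemma 2. ∎
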